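\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{decision}{Decision Problem}
\newcommand{\A}{\mathsf{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tr}{^{\mathsf T}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\rank}{rank}

\title{$K_4$-free matching covered graphs:\\ characterization and polynomial time recognition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lov\'asz [\emph{Combinatorica}, 1983] showed that every nonbipartite matching covered graph has $K_4$ or the triangular prism as a conformal minor. Kothari and Murty [\emph{J.~Graph Theory}, 2016] determined the planar graphs that avoid $K_4$ and left the nonplanar case open. We prove that $K_4$-free graphs can be recognized in deterministic polynomial time, with no assumption of planarity.

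We first characterize these graphs by one polynomial identity for each edge. We then show that every identity of bounded degree among the entries of the Tutte matrix and its inverse can be tested deterministically. As a consequence, one can also decide in polynomial time whether all conformal cycles of a graph have length $2\pmod 4$, and whether all have length $0\pmod 4$.
\end{abstract}

\section{Introduction and summary of results}

Our graphs are finite and loopless, and our terminology is that of Lucchesi and Murty~\cite{LM}. A graph is \emph{matchable} if it has a perfect matching. It is \emph{matching covered} if it is connected, has an edge, and has each of its edges in a perfect matching. A subgraph $H$ of $G$ is \emph{conformal} if $G-V(H)$ is matchable. A \emph{bisubdivision} of a graph is obtained by replacing its edges by paths of odd length. We call $G$ \emph{$J$-based} if some conformal subgraph of $G$ is a bisubdivision of $J$, and \emph{$J$-free} otherwise.

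\subsection{$K_4$-freeness and related problems}

The subject begins with a theorem of Lov\'asz~\cite{Lov}.

\begin{theorem}{\sc[$K_4$--$\overline{C_6}$ Theorem]}
No nonbipartite matching covered graph is both $K_4$-free and $\overline{C_6}$-free.
\end{theorem}

The theorem does not say which of the two graphs occurs in a given graph.

\begin{decision}\label{dp}
Is a given matching covered graph $K_4$-free?
\end{decision}

Kothari and Murty~\cite{KM} reduced this question to bricks. They proved that a planar brick is $K_4$-free exactly when it has two odd faces. The nonplanar case is Problem~12.17 of~\cite{LM}; see also~\cite{KCLL,KLLS}. Joshi, Diwan, Raghul and Kothari~\cite{JDRK} settled the companion problem for the graph $\theta$, which has two vertices and three edges. Their solution follows special tight cuts down to the bricks, and only two bricks are $\theta$-free. There are infinitely many $K_4$-free bricks, and one cannot continue along separating cuts, since these preserve $K_4$-freeness in neither direction~\cite{KLLS}. For bipartite graphs, a closely related problem on two disjoint paths was solved by Giannopoulou and Wiederrecht~\cite{GW}.

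\begin{theorem}\label{main}{\sc[Main Theorem]}
There is a deterministic polynomial time algorithm that decides whether a graph is $K_4$-free. In particular, Decision Problem~\ref{dp} is in $\mathsf P$.
\end{theorem}

The result has two limitations. The exponent in the running time comes from a compactness argument, and we give no explicit bound on it. Also, our characterization is algebraic; it does not generate the $K_4$-free bricks from basic pieces.

\subsection{Our characterization of $K_4$-free graphs}

Parallel edges do not affect $K_4$-freeness, so let $G$ be simple. For perfect matchings $M$ and $M'$, let $\kappa(M,M')\in\F_2$ count the cycles of $M\triangle M'$ whose length is divisible by four. Give each edge $e$ a variable $x_e$, and write $x^S:=\prod_{e\in S}x_e$. Over $\F_2$, define
\[
P=P_G:=\sum_M x^M,\qquad F=F_G:=\sum_{C\,:\ 4\,\mid\,|C|}x^C\,P_{G-V(C)}^{\,2},
\]
where $M$ runs over the perfect matchings and $C$ over the cycles. For an edge $e$, expand $P=P_0+P_1x_e$ and $F=F_0+F_1x_e+F_2x_e^2$, and put
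\[
\Phi_e:=F_1^2+F_1P_0P_1+F_0P_1^2+F_2P_0^2 .
\]

\begin{theorem}\label{char}{\sc[Characterization of $K_4$-free Graphs]}
For a simple graph $G$, the following are equivalent:
\begin{enumerate}
\item[(i)] $G$ is $K_4$-free;
\item[(ii)] there is an $\F_2$-valued function $\psi$ on the perfect matchings such that $\kappa(M,M')=\psi(M)+\psi(M')$ for all $M$ and $M'$;
\item[(iii)] $\Phi_e=0$ for every edge $e$.
\end{enumerate}
\end{theorem}

The main work is to test (iii) without randomness. Orient $G$ arbitrarily. Its \emph{Tutte matrix} $\A(x)$ has $x_e$ in position $(u,v)$ and $-x_e$ in position $(v,u)$ for each arc $e=(u,v)$, and zeros elsewhere. Modulo two, $\Pf\A(x)=P$. When $G$ is matchable, an \emph{expression of degree $D$} is a polynomial over $\F_2$, of degree at most $D$, in the variables $x_e$ and the entries of $\A(x)^{-1}$. It represents a rational function of $x$.

\begin{theorem}\label{pit}{\sc[Testing Identities]}
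For each fixed $D$, one can decide in deterministic polynomial time whether a given expression of degree $D$, on a given matchable graph, represents zero.
\end{theorem}

Several ideas come from earlier work. Bj\"orklund, Husfeldt and Kaski~\cite{BHK} extracted cycle parities from determinants in characteristic two. Pant and Singh~\cite{PS} applied a quadratic weight to the Tutte matrix to obtain a randomized test for Pfaffian orientations. Looking for a monomial of small support after a suitable shift is the rank concentration method of Agrawal, Saha and Saxena~\cite{ASS}. The chain argument in Section~\ref{low} is modeled on the treatment of branching programs with invertible factors in~\cite{AGKS}. Section~\ref{limit} uses the model theoretic device of indiscernible sequences.

\subsection{Consequences of our result}

\begin{corollary}\label{find}
A conformal bisubdivision of $K_4$ can be found in polynomial time in any graph that has one.
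\end{corollary}

Problems 4 and 5 of~\cite{JDRK} ask for the matching covered graphs whose conformal cycles all have the same length modulo four. For residue $2$, the bipartite case amounts to testing a Pfaffian orientation~\cite{McC,RST}. For residue $0$, the cubic case is solved in~\cite{JDRK}. We settle both decision problems in general.

\begin{corollary}\label{mod4}{\sc[Lengths of Conformal Cycles]}
For $r\in\{0,2\}$, one can decide in polynomial time whether every conformal cycle of a matching covered graph has length $r\pmod 4$.
\end{corollary}

\subsection{Organization of this paper}

Sections~\ref{triples} and~\ref{ident} prove Theorem~\ref{char} and reduce the Main Theorem to Theorem~\ref{pit}. Section~\ref{testing} reduces the latter to a statement about matrices, which is proved in Sections~\ref{limit}--\ref{low}. Section~\ref{cons} deduces the corollaries.

\section{Proof of the Main Theorem}

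\subsection{Odd triples: the first equivalence in Theorem~\ref{char}}\label{triples}

For three perfect matchings, put
\[
\chi(M_1,M_2,M_3):=\kappa(M_1,M_2)+\kappa(M_2,M_3)+\kappa(M_1,M_3),
\]
and call the triple \emph{odd} if $\chi=1$. Statement (ii) holds exactly when there is no odd triple: one may take $\psi(M):=\kappa(M,M_0)$ for a fixed $M_0$. For every perfect matching $N$,
\begin{equation}\label{cocycle}
\chi(M_1,M_2,M_3)=\chi(N,M_2,M_3)+\chi(M_1,N,M_3)+\chi(M_1,M_2,N).
\end{equation}

A conformal bisubdivision $H$ of $K_4$ or of $\theta$ has three perfect matchings. Extend them by a common perfect matching of $G-V(H)$. Their differences are three cycles that cover each edge of $H$ twice, and a cycle $C$ contributes $|C|/2+1$ to $\kappa$. So $\chi=|E(H)|+3$, which is odd for $K_4$ and even for $\theta$. In particular, (ii) implies (i).

Conversely, suppose that an odd triple exists. A \emph{branch vertex} of a triple is a vertex at which the three matchings use three different edges. A triple without branch vertices is even, since each cycle of its union is counted twice. Choose an odd triple with as few branch vertices as possible.

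Let $C$ be a cycle of $M_1\triangle M_2$ through a branch vertex, and let $N:=M_1\triangle C$. Then $\chi(M_1,M_2,N)=0$. The triple $(M_1,N,M_3)$ keeps exactly the branch vertices on $C$, and $(N,M_2,M_3)$ keeps exactly the others. By~\eqref{cocycle} and minimality, $(M_1,N,M_3)$ is odd. So we may assume that $M_1\triangle M_2=C$.

Colour the vertices of $C$ alternately black and white. The non-branch vertices of $C$ are matched along $C$ by $M_3$, so consecutive branch vertices have different colours. The branch vertices are paired by disjoint odd paths, which we call \emph{chords}; these alternate between $M_3$ and $M_1$ and meet $C$ only in their ends. The union of $C$ with any set of chords is conformal.

Suppose that a chord $Q$ has ends of different colours. Then $C\cup Q$ is a bisubdivision of $\theta$. Let $N$ be its third perfect matching, extended by edges of $M_1$. We have $\chi(M_1,M_2,N)=0$. The triples $(N,M_2,M_3)$ and $(M_1,N,M_3)$ have no new branch vertices, and neither branches at the ends of $Q$. This contradicts~\eqref{cocycle} and minimality.

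So each chord has ends of one colour. Choose a chord, and an arc of $C$ between its ends, so that the arc contains as few branch vertices as possible. Say the ends are black. The arc contains a white branch vertex, and by our choice the chord at that vertex ends outside the arc. These two chords and $C$ form a conformal bisubdivision of $K_4$. Hence (i) implies (ii). \qed

\subsection{Polynomial identities: the second equivalence in Theorem~\ref{char}}\label{ident}

For $\F_2$-valued functions $\lambda$ on even cycles and $\psi$ on perfect matchings, put
\[
F^\lambda:=\sum_C\lambda(C)\,x^CP_{G-V(C)}^{\,2},\qquad N_\psi:=\sum_M\psi(M)\,x^M .
\]

\begin{lemma}\label{as}
We have $F^\lambda=N_\psi(N_\psi+P)$ if and only if, for all perfect matchings $M$ and $M'$, the sum of $\lambda$ over the cycles of $M\triangle M'$ equals $\psi(M)+\psi(M')$.
\end{lemma}
\begin{proof}
The product $N_\psi(N_\psi+P)$ is the sum of $(\psi(M)+\psi(M'))\,x^Mx^{M'}$ over unordered pairs of distinct perfect matchings. If $M\triangle M'$ has $j$ cycles, then $2^{j-1}$ pairs give the monomial $x^Mx^{M'}$. Under the stated condition these pairs have equal coefficients. So the terms with $j\ge2$ cancel, and $F^\lambda$ remains. Conversely, comparing coefficients gives the condition for $j=1$, and switching one cycle at a time gives it in general.
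\end{proof}

Thus (ii) says that $F=N_\psi(N_\psi+P)$ for some $\psi$. Let $e=uv$. Note that $P_0,F_0$ are the polynomials of $G-e$, and $P_1,F_2$ are those of $G-u-v$. If $F_0=N_0(N_0+P_0)$ and $F_2=N_1(N_1+P_1)$, then expansion gives
\begin{equation}\label{gamma}
\Phi_e=\gamma\,(\gamma+P_0P_1),\qquad\text{where }\gamma:=F_1+N_0P_1+N_1P_0 .
\end{equation}
If (ii) holds, write $N_\psi=N_0+N_1x_e$. Then $\gamma=0$, and (iii) follows.

We prove the converse by induction on the number of edges. Both $G-e$ and $G-u-v$ inherit (iii), because their polynomials $\Phi_f$ are the coefficients of $x_e^0$ and $x_e^4$ in the polynomial $\Phi_f$ of $G$. Induction gives functions $\psi_0$ and $\psi_1$ for these two graphs, with polynomials $N_0$ and $N_1$. By~\eqref{gamma}, either $\gamma=0$ or $\gamma=P_0P_1$. Replacing $\psi_1$ by $\psi_1+1$ adds $P_0P_1$ to $\gamma$, so we may assume that $\gamma=0$. Then $F=N(N+P)$ for $N:=N_0+N_1x_e$, which is (ii). This completes the proof of Theorem~\ref{char}. \qed

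\begin{lemma}\label{expr}
There is a constant $D$ with the following property. For every matchable simple graph and every edge $e$, one can compute in polynomial time expressions of degree $D$ for $P_i/P$, $F/P^2$, $F_i/P^2$ and $\Phi_e/P^4$.
\end{lemma}
\begin{proof}
Number the vertices $1,\dots,n$. Traverse an even cycle $C$, and let $a(C)$ be the number of steps that go to a larger vertex. The parity of $a(C)$ does not depend on the direction. Put $\iota(C):=a(C)+|C|/2$.

Consider the permutations $\sigma$ that send every vertex to a neighbour. Let $s(\sigma)$ count the vertices $u$ with $\sigma(u)>u$, and let $q(\sigma)$ count the cycles of length at least three. Modulo two, $q$ is the sum of $n$, the number of inversions and the number of cycles of length two. So $\omega:=q\binom s2$ is, modulo two, an explicit polynomial of degree four in the indicators of the events $\sigma(u)=v$. Define
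\[
\Sigma:=\sum_\sigma\omega(\sigma)\prod_ux_{u\sigma(u)} .
\]
Prescribing at most four values of $\sigma$ leaves a minor of $\A(x)$ of order at least $n-4$. By Jacobi's identity for complementary minors, and since $\det\A(x)=P^2$, we obtain an expression of degree eight for $\Sigma/P^2$.

Group the permutations that differ only in the directions of their $q$ long cycles. The sum of $\binom s2$ over a group is, modulo two, a $q$-th difference of a quadratic function, so it vanishes if $q\ge3$. The weight $\omega$ vanishes if $q$ is even. If $q=1$, the long cycle $C$ is even. The two values $s$ and $s'$ then have equal parity, and
\[
\tbinom s2-\tbinom{s'}2=\tfrac12(s-s')(s+s'-1)\equiv\iota(C)\pmod 2.
\]
Hence $\Sigma=F^\iota$.

Next let $\psi(M)$ count the pairs of edges $uv,u'v'$ of $M$ with $u<u'<v<v'$. The sign of $M$ in the Pfaffian is $(-1)^{\psi(M)}$ when all edges are directed upwards. By \cite[Lemma~8.3.1]{LP}, $\psi(M)+\psi(M')$ is the sum of $a(C)+1$ over the cycles of $M\triangle M'$. Since $\iota(C)+a(C)+1\equiv|C|/2+1$, Lemma~\ref{as} gives
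\[
F=\Sigma+N_\psi(N_\psi+P).
\]
Here $N_\psi/P$ is a sum of terms $x_{uv}x_{u'v'}$ times a $4\times4$ Pfaffian of $\A(x)^{-1}$. This gives an expression for $F/P^2$.

Finally, increase $x_e$ by $y$. This multiplies $P$ by $1+y\,(\A^{-1})_{uv}$. It turns $\A^{-1}$ into a power series whose coefficient of $y^j$ has degree $j+1$ in the entries of $\A^{-1}$. Reading off the coefficients of $y$ and $y^2$ gives expressions for $P_1/P$, $F_1/P^2$ and $F_2/P^2$. The others are formed from these.
\end{proof}

A graph with no perfect matching is $K_4$-free. So the Main Theorem follows from Theorem~\ref{char}, Lemma~\ref{expr} and Theorem~\ref{pit}.

\subsection{Testing identities: a proof of Theorem~\ref{pit}}\label{testing}

A \emph{block matrix} is an alternating matrix whose rows and columns are grouped into pairs, one pair for each element of an index set. We write $B_{ij}$ for its $2\times2$ blocks, $B[A,C]$ for the submatrix with row indices $A$ and column indices $C$, and $B_L:=B[L,L]$. From now on, $J:=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.

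Let $S$ be a set of indices and $y=(y_l)_{l\in S}$. Let $Y$ be block diagonal, with blocks $y_lJ$ on $S$ and zero elsewhere. Define
\[
R_B(y):=Y(\mathbf 1+BY)^{-1},\qquad B(y):=B(\mathbf 1+YB)^{-1}=B-B\,R_B(y)\,B .
\]
The matrix $R_B(y)$ is supported on $S$, where it equals $(B_S+Y_S^{-1})^{-1}$. We have $B(y)(y')=B(y+y')$. Also $B(y)_L=B_L(y)$ whenever $y$ is supported on $L$.

We call $B$, over a field $\F$, \emph{faithful on $S$} if the following holds. The matrix $B_S$ is the image, under a ring homomorphism, of a block matrix $\widehat B$ over an integral domain of characteristic zero, and for indeterminate $y$,
\[
\rank\widehat B(y)[A,C]=\rank B[A,C]\qquad\text{for all disjoint }A,C\subseteq S .
\]

\begin{theorem}\label{hyp}{\sc[Hyperplane Theorem]}
For all $t$ and $D$ there is $\mu$ with the following property. Let $B$ be a block matrix indexed by disjoint sets $T$ and $S$, with $|T|\le t$ and $|S|\ge\mu$, that is faithful on $S$. Let $\rho$ be a polynomial of degree at most $D$. If $\rho(B(y)_T)$ vanishes on every hyperplane $y_l=0$, $l\in S$, then it vanishes identically.
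\end{theorem}

Some hypothesis on ranks is needed: for a block tridiagonal matrix, a corner entry of $B(y)$ can be a nonzero multiple of $\prod_ly_l$. We postpone the proof and deduce Theorem~\ref{pit}. We use the following result of Cunningham and Geelen~\cite{CG}.

\begin{theorem}\label{cg}
The rank over $\Q(x)$ of any submatrix of the Tutte matrix can be computed in deterministic polynomial time.
\end{theorem}

For a set $S$ of edges, let $E_S$ have two unit columns for each edge of $S$, corresponding to its tail and its head. If $y$ is supported on $S$, then $\A(\xi+y)=\A(\xi)+E_SYE_S\tr$. Put $Z_S(\xi):=E_S\tr\A(\xi)^{-1}E_S$. Then $Z_S(\xi+y)=Z_S(\xi)(y)$, and all entries of $\A(\xi+y)^{-1}$ are affine functions of the entries of $R_{Z_S(\xi)}(y)$.

A point $\xi'$ \emph{refines} $\xi$ if it arises by adding new indeterminates to some coordinates. A polynomial that is nonzero at $\xi$ is nonzero at $\xi'$. We use the next observation twice.

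\begin{lemma}\label{support}
Let $f$ be a nonzero rational function that is defined at $\xi$. Suppose that $f(\xi+y)=0$ whenever $y$ has fewer than $\mu$ nonzero coordinates, over any extension field. Then there are a refinement $\xi'$ of $\xi$ and a set $S$ of size $\mu$ such that, for $y$ supported on $S$, the function $f(\xi'+y)$ is nonzero but vanishes on every hyperplane $y_l=0$.
\end{lemma}
\begin{proof}
Choose a minimal set $S^*$ such that $f(\xi+y)$ is a nonzero function of the vectors $y$ supported on $S^*$. Take $S\subseteq S^*$ of size $\mu$, and add indeterminates on $S^*-S$.
\end{proof}

\paragraph{The constants.}
Given $D$, choose $\mu$ so that there are fewer than $2^\mu$ monomials of degree at most $3D$ in $\mu+4\mu^2$ variables. Call a block matrix $Z$ with $\mu$ indices, in characteristic two, \emph{bad} if some polynomial of degree at most $D$ in the $y_l$ and the entries of $R_Z(y)$ is a nonzero function of $y$ that vanishes on every hyperplane $y_l=0$.

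After clearing denominators, badness is a comparison of the ranks of two matrices whose entries are polynomials in $Z$. So there is a fixed finite list $\mathcal L$ of polynomials over $\F_2$ such that the badness of $Z$ is determined by which members of $\mathcal L$ vanish at $Z$. Let $D_1$ bound their degrees, and let $\mu_1$ be given by Theorem~\ref{hyp} for $t=\mu$ and $D_1$.

\begin{lemma}\label{generic}
For indeterminate $x$ and any set $S$ of $\mu$ edges, $Z_S(x)$ is not bad.
\end{lemma}
\begin{proof}
Suppose that a function $\varphi$ shows it to be bad. Put $x':=x+y$, and regard the variables outside $S$ as constants. Since $R_Z(y)=Y-YZ(y)Y$, we can write
\[
\varphi=\sum_{i=1}^Na_i(x_S)\,f_i(x'_S),\qquad N<2^\mu,
\]
where the $f_i$ are monomials of degree at most $3D$ in the $x'_l$ and the entries of $Z_S(x')$. Take new indeterminates $p_l^0$ and $p_l^1$ for $l\in S$. For $a\in\{0,1\}^S$ put $p^a:=(p_l^{a_l})_{l\in S}$. As $\varphi$ vanishes whenever some $x_l=x'_l$, the matrix $\bigl(\varphi(p^a,p^{1-b})\bigr)_{a,b}$ is diagonal. Its diagonal entries are nonzero. So it has rank $2^\mu>N$, a contradiction.
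\end{proof}

\paragraph{The algorithm.}
We compute in a field $\F_{2^s}$ whose size is a sufficiently large polynomial in $n:=|V(G)|$. Such a field can be built by exhaustive search.

\emph{Step 1.} List the minors of $\A(x)$ of order at least $n-2\mu_1$ that are nonzero over $\Q$, using Theorem~\ref{cg}. For each, delete edges for as long as it stays nonzero.

The remaining edges form a forest. Indeed, the terms of a minor correspond to systems of disjoint paths, cycles and doubled edges. Terms with an odd cycle cancel in pairs, and an even cycle can be replaced by doubled edges. On a forest a minor has at most one term. So the minor equals $\pm1$ at the indicator vector of the remaining edges.

Interpolate a polynomial curve through all these vectors. Every listed minor is nonzero on the curve, so we can find a point $\xi$ on it at which all of them are nonzero.

\emph{Step 2.} Let $\mathcal H$ consist of the points $\xi+y$, where $y$ has fewer than $\mu_1$ nonzero coordinates, taken from a fixed set of $D_1$ nonzero field elements. Interpolate a polynomial curve $\gamma(z)$ through $\mathcal H$.

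\emph{Step 3.} Let $\Phi$ be the given expression. For each set $S$ of fewer than $\mu$ edges, test whether $\Phi(\gamma(z)+y)$ is the zero function of $z$ and $(y_l)_{l\in S}$. Report that $\Phi$ is zero if all these functions are. Each test is an evaluation on a grid of polynomial size, since $P^{D+1}\Phi$ becomes a polynomial of polynomial degree in at most $\mu$ variables.

\paragraph{Correctness.}
Let $\Psi\in\mathcal L$, let $S_0$ be a set of $\mu$ edges, and suppose that $f:=\Psi(Z_{S_0}(x))$ is nonzero. We claim that $f$ is nonzero on $\gamma$.

The polynomial $P^{D_1}f$ has degree at most $D_1$ in each variable. So if it vanished on $\mathcal H$, Lemma~\ref{support} would apply to $f$, $\xi$ and $\mu_1$, giving $\xi'$ and $S$. Put $E:=(E_{S_0}\ E_S)$ and $B:=E\tr\A(\xi')^{-1}E$, and let $T$ index the first $\mu$ pairs of columns. By Step~1 and Jacobi's identity, a minor of $\A(\xi')^{-1}$ of order at most $2\mu_1$ vanishes only if the same minor of $\A(x)^{-1}$ vanishes over $\Q$. Thus $B$ is faithful on $S$, with $\widehat B=Z_S(x)$ over $\mathbb Z[x][1/\det\A(x)]$. This contradicts Theorem~\ref{hyp} and proves the claim.

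Now suppose that $\Phi\ne0$ and yet all tests in Step~3 return zero. Apply Lemma~\ref{support} to $\Phi$ at the point $\gamma(z)$, with $z$ indeterminate. It gives $\xi'$ and $S$ such that $Z_S(\xi')$ is bad. By the claim, the same members of $\mathcal L$ vanish at $Z_S(\xi')$ and at $Z_S(x)$. So $Z_S(x)$ is bad, contrary to Lemma~\ref{generic}. This proves Theorem~\ref{pit}. \qed

\subsection{A homogeneous counterexample to Theorem~\ref{hyp}}\label{limit}

Suppose that, for some $t$ and $D$, there are counterexamples to Theorem~\ref{hyp} with $|S|$ arbitrarily large. We may assume that $|T|=t$ and that each field $\F$ is algebraically closed. Order each $S$ arbitrarily.

For $Z\subseteq S$, let $B^Z$ be $B(y)$ with $y_l=0$ for $l\in Z$ and with all other $y_l$ independent indeterminates. Faithfulness implies that
\begin{equation}\label{ranks}
\rank B^Z[A,C]=\rank\widehat B^Z[A,C]=\rank B[A,C]\qquad\text{for disjoint }A,C\subseteq S .
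\end{equation}

Let $\cP$ be a set of block positions, where $ij$ and $ji$ are identified. The entries of $B^Z$ in these positions form a generic point of an irreducible variety $\V^Z(\cP)$ over $\F$. Its dimension $\dim^Z(\cP)$ is their transcendence degree. An index set $L$ also stands for the set of all positions within $L$. The function $\dim^Z$ is submodular. If $Z\subseteq Z'$ then $\V^{Z'}(\cP)\subseteq\V^Z(\cP)$, with equality when the dimensions agree.

Consider the ranks~\eqref{ranks}, the numbers $\dim^Z(\cP)$, and the numbers $\tau^Z$ defined in Lemma~\ref{witness} below. Each is attached to a configuration of finitely many indices, and is bounded in terms of their number. By Ramsey's theorem and a diagonal argument, we can assign a value to every order type of configuration so that the following holds: for each $N$, some counterexample has $N$ indices of $S$ on which all these numbers take the assigned values.

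We therefore speak as if $S=\Q$, with all sets finite and all these numbers depending only on order type. Any argument that mentions finitely many indices is carried out inside one counterexample, in which the other variables remain indeterminate. We write $A<C$ if every element of $A$ precedes every element of $C$. The \emph{gaps} of a set are the open intervals into which it divides $\Q$.

A bounded quantity that is monotone in $Z$, and otherwise involves only indices in $L$, attains its extreme value once $Z$ contains $L$ and has enough elements in each gap of $L$. Let $\dim^\infty(\cP)$ be the minimum of $\dim^Z(\cP)$. We say that $Z$ \emph{saturates} $L$ if $\dim^Z(L)=\dim^\infty(L)$. In that case every superset of $Z$ gives the same variety on $L$, and $\dim^Z(\cP)=\dim^\infty(\cP)$ for all $\cP$ within $L$.

Let $r(a,c):=\rank B[A,C]$ for $A<C$ with $|A|=a$ and $|C|=c$. By submodularity of rank, the increments of $r$ in either argument are nonincreasing, and they lie in $\{0,1,2\}$. So $r(a,c)$ is constant for $c\ge2a$, and symmetrically. This has the following consequence.

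\begin{quote}
$(*)$ If $X<C$ and $|C|\ge2|X|$, then $\ker B^Z[C,X]$ is annihilated by every row to the right of $X$. The same holds with left and right exchanged.
\end{quote}

For $A<X<C$ with $|A|,|C|\ge2|X|$, consider the three ranks of $B[C,X]$, $B[A,X]$ and $B[A\cup C,X]$. They are concave functions of $|X|$, and so they are affine for $|X|\ge n_0$, say. Denote their slopes by $h^+$, $h^-$ and $h$. When a slope is $2$, the rank is always $2|X|$. If $h^+=0$ or $h^-=0$, then $r$ is bounded and $h=0$. Comparing $X$ with $X-i$ gives one more fact.

\begin{quote}
$(**)$ If $|X|>n_0$ and $i\in X$, then the projection of each of the three kernels to block $i$ has dimension two minus the corresponding slope.
\end{quote}

We obtain a contradiction separately for $h=2$ and for $h\le1$.

\subsection{Dealing with slope two}\label{high}

Assume that $h=2$. Let $\eta$ be the least value of $\dim^\infty(\cP+ij)-\dim^\infty(\cP)$, where $ij\notin\cP$ is an off-diagonal position and all indices lie in $\Q$.

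\begin{lemma}\label{growth}
If $|L|=n$ and $\cP$ is a set of positions within $L$, then
\[
\dim^\infty(L)\ge\eta\tbinom n2\qquad\text{and}\qquad\dim^\infty(\cP)\le\eta|\cP|+O(n^{3/2}).
\]
\end{lemma}
\begin{proof}
For the first bound, add the positions one at a time. For the second, fix a configuration that attains $\eta$, and mark every $\lceil\sqrt n\,\rceil$-th element of $L$. The diagonal positions and those with a marked index number $O(n^{3/2})$; add these first. For all but $O(n^{3/2})$ of the remaining positions $ij$, there are enough marked indices before, between and after $i$ and $j$ to complete a copy of the fixed configuration. By submodularity, each such position adds at most $\eta$.
\end{proof}

The next lemma says that a fixed set of indices already constrains each block as much as possible. This remains true when $Z$ has no element between $i$ and $j$, which is the essential point.

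\begin{lemma}\label{witness}
There are a finite set $Q\subset\Q$ and a gap $\Omega$ of $Q$ with the following property. If $i<j$ lie in $\Omega$ and $Z\supseteq Q+i+j$, then $B^Z_{ij}$ has transcendence degree at most $\eta$ over the field generated by the entries of $B^Z_{Q+i}$ and $B^Z_{Q+j}$.
\end{lemma}
\begin{proof}
Let $n$ be large and even. Take $A<C$ of size $n$ each, subsets $A_0\subseteq A$ and $C_0\subseteq C$ of size $n_0$, and put $L:=A\cup C$. Let $Q\supseteq L$ saturate $L$, and let $\Omega$ be a gap of $Q$ between $A$ and $C$. Given $i,j$ and $Z$, put $K:=B^Z$ and $H_i:=K[L,i]J$.

Let $\mathcal T$ be the tangent space of $\V^Z(L)$ at $K_L$. Since $K_L$ is a generic point over a perfect field, the projection of $\mathcal T$ to any set $\cP$ of positions has dimension at most $\dim^\infty(\cP)$. Let $\mathcal A_{ij}$ be the space of $2\times2$ matrices $\delta$ such that
\begin{enumerate}
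\item[(a)] $H_i\delta H_j\tr-H_j\delta\tr H_i\tr\in\mathcal T$;
\item[(b)] $\alpha_i\tr\delta=0$ for all $\alpha\in\ker K[C,A_0+i]$;
\item[(c)] $\delta\alpha_j=0$ for all $\alpha\in\ker K[A,C_0+j]$.
\end{enumerate}
Put $\tau^Z:=\dim\mathcal A_{ij}$.

We first show that the transcendence degree in question is at most $\tau^Z$. The set $Z-i-j$ also saturates $L$. So each polynomial $p$ in the ideal of $\V^Z(L)$ vanishes on
\[
B^{Z-i-j}_L=(K-KYK+KYKYK-\cdots)_L,
\]
where $Y$ involves only $y_i$ and $y_j$. The coefficient of $y_iy_j$ gives an equation
\[
dp\,\bigl(H_iK_{ij}H_j\tr-H_jK_{ij}\tr H_i\tr\bigr)=\text{a polynomial in the entries of $K_{L+i}$ and $K_{L+j}$},
\]
with the differential taken at $K_L$. By $(*)$, each $\alpha$ in (b) satisfies $K[j,A_0+i]\,\alpha=0$, and similarly for (c). These are linear equations for $K_{ij}$ over the stated field, and their homogeneous part defines $\mathcal A_{ij}$. This proves the bound.

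Enlarging $Z$ specializes these homogeneous equations: the variety on $L$ does not change, and by~\eqref{ranks} neither do the dimensions of the kernels. So $\tau^Z$ can only increase. Let $\tau$ be its maximum. It remains to prove that $\tau\le\eta$. Below, $Z$ is taken so large that $\dim\mathcal A_{ij}=\tau$ for all the pairs considered.

\emph{Case 1: $h^+=h^-=2$.}
We claim that $r(n,n)\ge2n-1$. Call $(a,c)$ \emph{deficient} if $r(a,c)<2\min(a,c)$. At a deficient pair, the increment $r(a,c)-r(a-1,c)$ is not $2$, for then $r(a,c)=2a$. It is not $0$, for then $r(a',c)<2c$ for all $a'$. So it is $1$, and likewise in the second argument. If $r(m,m)\le2m-2$, then $(m,m)$ and $(m-1,m)$ are deficient, and hence $r(m-1,m-1)\le2(m-1)-2$. Descending to $m=0$ gives a contradiction, and the claim follows.

Take $X\subset\Omega$ of size $n$. The rows of $(H_i)_{i\in X}$ indexed by $A$ form a square matrix $H$ of corank at most one. The map $\delta\mapsto H\delta H\tr$ on alternating matrices therefore has a kernel of dimension less than $2n$. By (a), it sends $\bigoplus_{i<j}\mathcal A_{ij}$ into the projection of $\mathcal T$ to $A$. By Lemma~\ref{growth},
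\[
\tau\tbinom n2\le\dim^\infty(A)+2n\le\eta\tbinom n2+O(n^{3/2}).
\]
So $\tau\le\eta$ for large $n$.

\emph{Case 2: $h^+=1$.}
(The case $h^-=1$ is symmetric.) By $(**)$, the vectors $\alpha_i$ in (b) span a line $V_i$. So $\tau\le2$, and by (c), $\tau\le1$ if $h^-=1$.

Take $X\subset\Omega$ of size $n/2$. As $h=2$, the matrix $K[L,X]$ is injective. So (a) gives
\[
\tau\tbinom{n/2}2\le\dim^\infty(L)\le2\eta n^2+O(n^{3/2}).
\]
For large $n$, this shows that $\tau\ge1$ implies $\eta\ge1$.

Suppose finally that $\tau=2$. Then $h^-=2$, and $\mathcal A_{ij}$ consists of all $\delta$ that satisfy (b). Choose $X'\subset\Omega$ with $X<X'$ and $|X'|=2n$. By (a), $\mathcal T$ contains $\beta\zeta\tr-\zeta\beta\tr$ whenever $\beta\in\sum_{i\in X}K[L,i]V_i$ and $\zeta$ lies in the column space of $K[L,X']$.

Let $W:=\ker K[C,X]$, of dimension $p=n/2-O(1)$. By $(*)$, both $W$ and the kernel in (b) lie in $\ker K[C',A_0\cup X]$ for a large set $C'>C$. So $(**)$ gives $W\subseteq\bigoplus_{i\in X}V_i$. The vectors $\beta\in K[L,X]W$ form a space of dimension $p$ and vanish on $C$. Choose $A'\subseteq A$ with $|A'|\le p$ such that they are determined by their restrictions to $A'$.

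As $h^-=2$, the restriction of $\zeta$ to $C$ is arbitrary. Hence the projection of $\mathcal T$ to the positions $A'\times C$ has dimension at least $2np$. Lemma~\ref{growth} gives $2np\le\eta np+O(n^{3/2})$, and so $\eta\ge2$ for large $n$.
\end{proof}

We now work inside $\Omega$. For finite $L,Z\subset\Omega$, put
\[
d^Z(L):=\dim^{Q\cup Z}(T\cup Q\cup L).
\]
Let $d_n$ be the minimum of $d^Z(L)$ over $Z$, where $|L|=n$. From now on, saturation refers to this minimum.

Let $L\subseteq X\subseteq Z$ and $l\in Z-X$. To pass from $X$ to $X+l$, first add the positions between $l$ and $T\cup Q\cup L+l$, and then add the others one at a time. Submodularity and Lemma~\ref{witness} give
\begin{equation}\label{incr}
d^Z(X+l)-d^Z(X)\le d^Z(L+l)-d^Z(L)+\eta\,|X-L| .
\end{equation}
Taking $Z$ to saturate $X+l$, we see that the integers $d_{n+1}-d_n-\eta n$ are nonincreasing. They are nonnegative, because $d_n\ge\eta\binom n2$ for all $n$. So they are constant for $n\ge s$, say.

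Fix $L$ of size $s$. Choose a finite set $Q'$ with $L\subseteq Q'\subset\Omega$, and a gap $\Omega'\subseteq\Omega$ of $Q\cup Q'$, such that $Q'+l$ saturates $L+l$ for every $l\in\Omega'$. If $Q'\subseteq X\subseteq Z$ and $l\in(Z-X)\cap\Omega'$, then~\eqref{incr} becomes
\begin{equation}\label{incr2}
d^Z(X+l)-d^Z(X)\le d_{|X|+1}-d_{|X|}.
\end{equation}
For finite sets $U\subseteq U'\subset\Omega'$, define the nonnegative integer
\[
\varepsilon(U,U'):=d^{\,Q'\cup U'}(Q'\cup U)-d_{|Q'\cup U|}.
\]
It is nonincreasing in $U'$. By~\eqref{incr2}, it is also nonincreasing in $U$. So its minimum is attained at a pair $(U,U)$, and then also at $(U,U+i)$ for any $i\in\Omega'-U$.

Put $X:=Q\cup Q'\cup U$. We have shown that $B^X_{T\cup X}$ and $B^{X+i}_{T\cup X}$ are generic points of the same variety. Apply to both the operation $K\mapsto K(y)$, with new indeterminates $(y_l)_{l\in X}$. It follows that $B^{\varnothing}_T$ and $B^{\{i\}}_T$ are generic points of the same variety. The polynomial $\rho$ vanishes at the second point, and hence at the first. This contradicts the choice of our counterexample.

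\subsection{Handling slope at most one}\label{low}

Assume that $h\le1$, and write the two-sided rank as $h|X|+w$ for $|X|\ge n_0$. Choose sets $A<A_0<I<C_0<C$, where $|A_0|=|C_0|=n_0$, the set $I$ is large, and $A$ and $C$ are at least twice as large as $A_0\cup I\cup C_0$. Put $K:=B^I$, over the field $\F'$ generated by the variables outside $I$.

For $X\subseteq A_0\cup I\cup C_0$, let $W(X):=\ker K[A\cup C,X]$. Let $i\in I$. By $(**)$, all the spaces $W(X)$ with $i\in X$ and $|X|>n_0$ have the same projection $V_i$ to block $i$, and $\dim V_i=2-h$.

Given $v\in V_i$, choose $\alpha\in W(A_0+i)$ with $\alpha_i=v$. By $(*)$,
\begin{equation}\label{rows}
K_{ji}\,v=-K[j,A_0]\,\alpha_{A_0}\qquad\text{for all $j\in I$ with }j>i .
\end{equation}
The same holds for $j<i$, with $C_0$ in place of $A_0$.

If $h=0$, let $M:=K_I$. If $h=1$, make a change of basis of determinant one in each block so that $V_i$ is the second coordinate axis; this does not alter $Y$. Then let $M$ be obtained from $K_I$ by replacing with zero every entry that joins two first coordinates. In both cases, \eqref{rows} and its mirror image provide $p\times2$ matrices $b_i$ and $c_i$, with $p:=4n_0$, such that
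\begin{equation}\label{factor}
M_{ij}=b_i\tr c_j\qquad\text{for all }i<j\text{ in }I .
\end{equation}

The next lemma is the only place where we use the lift to characteristic zero.

\begin{lemma}\label{second}
If $h=1$, the principal submatrix of $K_I$ on the second coordinates has rank at most $3w$.
\end{lemma}
\begin{proof}
The space $W:=W(I)$ has codimension $w$ in $\bigoplus_{m\in I}V_m$. Consider the quadratic forms $q_m(\alpha):=\alpha_m\tr(K\alpha)_m$ on $W$. It suffices to show that all but $2w$ of them vanish. Indeed, if $q_m$ vanishes then so does the second coordinate of $(K\alpha)_m$, since $\alpha_m$ is not identically zero on $W$.

The forms $q_m$ are unaffected by our changes of basis. By~\eqref{ranks} and Cramer's rule, $W$ has a basis that is the specialization of a basis of the corresponding kernel for $\widehat B^I$. So we may replace $K$ by $\widehat B^I$ and assume that the characteristic is zero.

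Write $\alpha_m=\ell_m(\alpha)v_m$ on $W$, where $v_m$ is a nonzero vector and $\ell_m$ a nonzero linear form. Let $\alpha'$ arise from $\alpha$ by adding $y_mJ(K\alpha)_m$ in block $m$. Then $K(y_m)\alpha'=K\alpha$. So $\ker K(y_m)[A\cup C,I-m]$ is isomorphic to the kernel of the map
\[
\alpha\longmapsto\ell_m(\alpha)v_m+y_mJ(K\alpha)_m
\]
on $W$. By~\eqref{ranks}, this map has rank one for indeterminate $y_m$. Hence either $J(K\alpha)_m$ is always a multiple of $v_m$, or it vanishes on $\ker\ell_m$. In both cases $q_m=a_m\ell_m^2$ for some scalar $a_m$.

As $K$ is alternating, $\sum_ma_m\ell_m^2=0$ on $W$. Suppose that $k$ of the $a_m$ are nonzero. The corresponding forms $\ell_m$ map $W$ onto a totally isotropic subspace of a nondegenerate quadratic space of dimension $k$. That subspace has dimension at most $k/2$. Since all the $\ell_m$ together determine $\alpha$, we get $|I|-w\le|I|-k/2$. Thus $k\le2w$.
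\end{proof}

Now let $y=(y_l)_{l\in I}$, and let $Y$ be indexed by $I$. For a matrix $N$ and a set $U$ of coordinates, let $N-U$ denote the principal submatrix obtained by deleting $U$. Put
\[
f:=\bigl(y^I\Pf(K_I+Y^{-1})\bigr)^D\,\rho\bigl(K(y)_T\bigr),\qquad
\pi_U:=y^I\Pf(M+Y^{-1}-U).
\]
The entries of $K(y)_T$ are affine functions of those of $(K_I+Y^{-1})^{-1}$. So $f$ is a linear combination of products of $D$ polynomials $y^I\Pf(K_I+Y^{-1}-U)$ with $|U|\le2$. Since $K(y)=B^\varnothing$, the polynomial $f$ is nonzero and is divisible by every $y_l$.

We claim that $f$ is also a linear combination of products of $D$ polynomials $\pi_U$ with $|U|\le d:=3w+4$. This is clear if $h=0$. If $h=1$, expand each Pfaffian in the entries of $K_I-M$. This deletes further first coordinates from $M+Y^{-1}$. By Lemma~\ref{second}, a principal submatrix of $M+Y^{-1}$ is singular if its second coordinates outnumber its first coordinates by more than $3w$. The claim follows.

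For an interval $X$ of $I$, let $g_X$ be the matrix with $2p$ rows whose $i$-th block of columns is $\binom{b_i}{c_i}$. Put
\[
\Gamma_X:=g_X\,(M_X+Y_X^{-1})^{-1}g_X\tr,\qquad \pi^X:=y^X\Pf(M_X+Y_X^{-1}).
\]
Note that $\Gamma_X$ is defined at $y=0$ and that $\pi^X(0)=\pm1$. Let $\mathcal G_X$ be the vector space of those polynomials in $(y_l)_{l\in X}$ that have the form $(\pi^X)^D\varphi(\Gamma_X)$ for some polynomial $\varphi$ over $\F'$.

By~\eqref{factor}, the Schur complement of $M_X+Y_X^{-1}$ in $M+Y^{-1}$ depends on $(y_l)_{l\in X}$ only through $\Gamma_X$, and does so affinely. Therefore a product of $D$ polynomials $\pi_U$, where no $U$ meets the blocks of $X$, lies in $\mathcal G_X\otimes\F'[y_l:l\in I-X]$.

\begin{lemma}\label{chain}
If $|X|>4p^2$, there is $l\in X$ such that no nonzero member of $\mathcal G_X$ is divisible by $y_l$.
\end{lemma}
\begin{proof}
Number $X$ as $1,\dots,|X|$. For $0\le l\le|X|$, let $\Gamma^{(l)}$ arise from $\Gamma_X$ by setting $y_m=0$ for $m>l$. These matrices are generic points of an increasing chain of irreducible varieties of dimension at most $4p^2$. So for some $l$, the matrices $\Gamma^{(l-1)}$ and $\Gamma^{(l)}$ satisfy the same polynomial equations.

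Compute $\Gamma_X$ as a Schur complement in two stages, eliminating the indices $1,\dots,l$ first. By~\eqref{factor}, this expresses $\Gamma_X$ as a power series in $(y_m)_{m>l}$ whose coefficients are fixed polynomials in $\Gamma^{(l)}$. Setting $y_l=0$ replaces $\Gamma^{(l)}$ by $\Gamma^{(l-1)}$. So if $\varphi(\Gamma_X)$ vanishes when $y_l=0$, it vanishes identically.
\end{proof}

Divide $I$ into $Dd+1$ intervals, each with more than $4p^2$ elements. For each interval $X$, take $l$ as in Lemma~\ref{chain}. Choose a linear map of $\F'[y_m:m\in X]$ to itself that annihilates $\mathcal G_X$ and fixes every multiple of $y_l$. The tensor product of these maps fixes $f$. However, it annihilates every product of $D$ polynomials $\pi_U$ with $|U|\le d$, because the sets $U$ of such a product all miss one of the intervals. Hence $f=0$, a contradiction.

This completes the proof of Theorem~\ref{hyp}, and with it the proof of the Main Theorem. \qed

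\section{Consequences of the Main Theorem}\label{cons}

\subsection{Finding a bisubdivision of $K_4$: a proof of Corollary~\ref{find}}

The Main Theorem applies to all graphs, matching covered or not. Examine the edges in turn, and delete an edge whenever the remaining graph is still $K_4$-based. The final graph is the disjoint union of a bisubdivision of $K_4$ and a perfect matching of the other vertices. \qed

\subsection{Lengths of conformal cycles: a proof of Corollary~\ref{mod4}}

Two parallel edges of a matching covered graph form a conformal cycle of length two, and they create no other new length. So we may assume that $G$ is simple.

Distinct cycles contribute distinct monomials to $F$, and a cycle of length $0\pmod4$ contributes exactly when it is conformal. Hence all conformal cycles have length $2\pmod4$ if and only if $F=0$.

Next fix an edge $e$. Apply Lemma~\ref{as} with $\psi$ the indicator of $e\in M$ and $\lambda$ the indicator of $e\in C$. It shows that $x_eP_0P_1$ is the sum of $x^CP_{G-V(C)}^{\,2}$ over all even cycles $C$ through $e$. The cycles among these whose length is divisible by four contribute $x_eF_1$. Hence all conformal cycles have length $0\pmod4$ if and only if $F_1=P_0P_1$ for every edge $e$.

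By Lemma~\ref{expr} and Theorem~\ref{pit}, both conditions can be tested in deterministic polynomial time. \qed

\end{document}
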